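\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}_C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Bounding the length of perfect deletion-correcting permutation codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a set of permutations of $n$ letters $t$-perfect if every sequence
of $t$ distinct letters is a subsequence of exactly one of its members.
For $t\ge3$, let $\nu(t)$ be the largest $n$ for which such a set exists.
The congruence classes of the major index show that $\nu(t)\ge t+1$, and
Levenshtein conjectured in 1991 that equality holds. The only known
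exception is $\nu(4)=6$, but the best general upper bound has been
$2t-1$. We prove that
$$
\nu(t)\le t+2
$$
for all sufficiently large $t$. It follows that only finitely many
nontrivial perfect permutation codes correct three or more deletions.
The proof uses insertion of letters, the random-to-random operator, and
an integrality argument.
\end{abstract}

\section{Introduction}

By a {\it word\/} we mean a sequence of distinct elements, called
letters, of $[n]:=\{1,2,\ldots,n\}$. A {\it subword\/} is a subsequence,
not necessarily consecutive. The words of length $n$ form the symmetric
group $S_n$. Say that $C\subseteq S_n$ is {\it $t$-perfect\/} if every
word of length $t$ is a subword of exactly one element of $C$. This
forces $\#C=t!$. Such a set is also known as a perfect code correcting
$n-t$ deletions, as a directed Steiner system, and as a sequence covering
array with $t!$ rows. For example,
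$$
\{1234,\ 2143,\ 3142,\ 3241,\ 4132,\ 4231\}
$$
is $3$-perfect. The cases $t\le2$ are trivial; for instance, any
permutation and its reversal form a $2$-perfect set. For $t\ge3$ we are
interested in
$$
\nu(t):=\max\{n\ :\ S_n \mbox{ has a $t$-perfect subset}\}.
$$
Our main result determines this number to within one.

\begin{thm}\label{main}
For all sufficiently large $t$ we have
$$
t+1\le\nu(t)\le t+2.
$$
\end{thm}

The lower bound is due to Levenshtein~\cite{lev}. Let $\maj\pi$ be the
sum of the positions of the descents of $\pi$. He showed that each
congruence class of $\maj$ modulo $n$ is an $(n-1)$-perfect subset of
$S_n$; the example above is the class of $0$. He also conjectured that
$\nu(t)=t+1$. Mathon and Tran van Trung~\cite{mt} confirmed this for
$t=3,5,6$ but found that $\nu(4)=6$. For general $t$, the best earlier
bound we know of is
\begin{equation}\label{cchz}
\nu(t)\le 2t-1\qquad(t\ge3),
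\end{equation}
proved by Chee, Colbourn, Horsley, and Zhou~\cite{cchz}. Gentle, Horsley,
and Wanless~\cite{ghw} improved it to $\nu(7)\le9$ in the first open
case. These results leave open whether $\nu(t)-t$ is bounded, and
Theorem~\ref{main} shows that it is. We do not obtain the full
conjecture, since we cannot decide between $t+1$ and $t+2$. Nor have we
computed how large $t$ must be.

The theorem does settle the existence problem for perfect codes
correcting three or more deletions, apart from finitely many cases. It
can also be phrased using the {\it Ulam distance\/} between two elements
of $S_n$, which is $n$ minus the length of their longest common subword.
Let $A(n,d)$ be the largest size of a subset of $S_n$ with all distances
at least $d$. One has the Singleton bound
$A(n,d)\le(n-d+1)!$~\cite{fsm}, and the cases of equality were studied
in~\cite{glrs}.

\begin{thm}\label{finite}
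There are only finitely many pairs $(n,k)$ with $3\le k\le n-3$ for which
$S_n$ contains a perfect code correcting $k$ deletions. Equivalently,
$$
A(n,d)<(n-d+1)!
$$
for all but finitely many pairs $(n,d)$ with $4\le d\le n-2$.
\end{thm}

Our setting recalls an idea of Barcelo, Sagan, and
Sundaram~\cite{bss}. To prove that congruence classes of permutation
statistics have equal size, they remove letters from a permutation and
shuffle them back in. In the basic case this cuts $S_n$ into blocks which
meet each congruence class exactly once. Similarly,
a perfect code must meet every block obtained by reinserting
the deleted letters exactly once, and we show that for three letters
these requirements are incompatible.

In the next section we turn insertion and deletion into linear operators
and attach integer vectors to a hypothetical code. In Section~\ref{wd} we
weight a deleted letter by its position and find that a certain quadratic
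inequality is nearly tight. In Section~\ref{pf} we deduce that, on a
typical block, the integer vectors would have to spread a bounded nonzero
mass evenly over all positions, which is impossible.

\section{Preliminaries}

If $n>t$, then erasing the letter $n$ from a $t$-perfect subset of $S_n$
leaves a $t$-perfect subset of $S_{n-1}$. So it suffices to rule out
$n=t+3$. From now on we assume that $n$ is large and that
$C\subseteq S_n$ is $(n-3)$-perfect. We call its elements {\it
codewords\/} and put $N=\#C=(n-3)!$. Note that
\begin{equation}\label{dist}
\mbox{distinct codewords have no common subword of length $n-3$.}
\end{equation}

Let $W$ be the real vector space with the words as a basis, and write
$h(x)$ for the coefficient of $x$ in $h\in W$. We use the normalizations
$$
\ip{h}{h'}=\frac1N\sum_x h(x)h'(x),\qquad \|h\|^2=\ip hh,\qquad
\|h\|_1=\frac1N\sum_x|h(x)|.
$$
For $S\subseteq[n]$, let $W_S$ be the span of the permutations of $S$. A
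real number, viewed in $W_S$, is the vector having that number for all
its coefficients. Absolute values of vectors, and inequalities between
them, are taken coefficientwise.

Write $x-a$ for the word $x$ with the letter $a$ removed. We define three
operators on words, each being zero when its description does not apply.
The operator $\p_a$ deletes $a$. Its adjoint $\sigma_a$ sums all the ways
of inserting $a$ into a word not containing it. For $a\ne b$, the
operator $\theta_{ba}$ replaces $a$ by $b$ in a word containing $a$ but
not $b$. Its adjoint is $\theta_{ab}$, and it commutes with $\p_c$ for
$c\ne a,b$. Since the two spaces next to $a$ merge when $a$ is deleted,
\begin{equation}\label{comm}
\p_a\sigma_b=\sigma_b\p_a+\theta_{ba}\qquad(a\ne b).
\end{equation}
For example, $\p_1\sigma_2(31)=\p_1(231+321+312)=(23+32)+32$. Put
$\p_A=\prod_{a\in A}\p_a$, abbreviated to $\p_{ab}$ and so forth, and let
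$$
R=\sum_a\sigma_a\p_a,\qquad
q_j(h,h')=\sum_{\#A=j}\ip{\p_Ah}{\p_Ah'},\qquad q_j(h)=q_j(h,h).
$$
Here $R$ is the random-to-random operator, and the $q_j$ are the forms of
the symmetrized shuffling operators of Reiner, Saliola, and
Welker~\cite{rsw}. The calculus of $\p,\sigma,\theta$,
including~\eqref{comm}, is taken from Dieker and Saliola~\cite{ds}. We
prove everything that we need about it.

If $u$ is a word of length $m$, then $Ru$ contains $u$ with coefficient
$m$, the $m-1$ words obtained by swapping two adjacent letters with
coefficient $2$, and $(m-1)(m-2)$ further words with coefficient $1$. All
the operators above have nonnegative entries. Furthermore, $\p_a$ and
$\theta_{ba}$ do not increase $\|\cdot\|_1$, while $\sigma_a$ increases
it by a factor of at most $n$.

Let $\one$ be the sum of the codewords, let $\eta=1/(n(n-1)(n-2))$ be its
mean coefficient, and put
$$
f=\one-\eta,\qquad f^+=\one+\eta,
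$$
so that $|f|\le f^+$. The code meets every block obtained by inserting
three letters exactly once. In our notation this says that
\begin{equation}\label{perf}
\p_Af=0\quad\mbox{and}\quad\p_Af^+=2\qquad(\#A=3).
\end{equation}
For $\#A\le3$ we have $\|\p_A\one\|=1$ by~\eqref{dist}, and hence
$\|\p_Af^+\|\le2$.

Say that $h$ has {\it depth at most $r$\/} if $\p_Ah=0$ whenever
$\#A=r+1$. Such vectors form a subspace, which contains the components in
each $W_S$ of its elements. By~\eqref{perf}, $f$ has depth at most $2$.
Let $\chi_{ab}$ be the operator which fixes the words in which $a$ occurs
to the left of $b$ and kills all other words.

\begin{lem}\label{depth}
The operators $\p_a$ and $\theta_{ba}$ do not increase depth, while
$\sigma_b$ and $\chi_{ab}$ increase it by at most $2$. If $h\in W_S$ has
depth at most $r$, then
$$
\|Rh\|\le2rn\|h\|\qquad\mbox{and}\qquad\sum_a\|\p_ah\|^2\le2rn\|h\|^2.
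$$
\end{lem}
\begin{proof}
Deletions commute, and on $W_S$ the operator $\theta_{ba}$ is zero or a
relabeling. The operator $\chi_{ab}$ commutes with $\p_c$ for $c\ne a,b$.
For $b\notin A$, equation~\eqref{comm} gives
$\p_A\sigma_b=\sigma_b\p_A+\sum_{a\in A}\theta_{ba}\p_{A-a}$. The first
statement follows.

For any $h\in W_S$, equation~\eqref{comm} also gives
\begin{equation}\label{Rsq}
\|Rh\|^2=(\#S)\,q_1(h)+2q_2(h)+\sum_{a\ne b}\ip{\p_ah}{\theta_{ba}\p_bh},
\end{equation}
and the last sum has absolute value at most $(\#S-1)q_1(h)$. We induct on
$r$, the case $r=0$ being trivial. Each $\p_ah$ has depth at most $r-1$,
so $2q_2(h)\le2(r-1)n\,q_1(h)$. Thus
$\|Rh\|^2\le2rn\,q_1(h)$. Since $q_1(h)=\ip h{Rh}\le\|h\|\,\|Rh\|$, both
inequalities follow.
\end{proof}

We now introduce the vectors which will produce the contradiction. Let
$$
B_a=\sum_{b\ne a}\theta_{ba}\p_b.
$$
This operator removes $a$ and moves another letter into its place. For
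example, $B_4(3142)=132+2\cdot312$. Define elements of $W_{[n]-a}$ by
$$
z_a=(R-n+1)\p_af-B_af,\qquad \zeta_a=z_a-\frac1{n-2}.
$$
Then $z_a$ has depth at most $4$, and its coefficients sum to zero
because those of $f$ do.

\begin{prop}\label{integer}
The vector $\zeta_a$ has integer coefficients, and each of
$\|\zeta_a\|_1$, $\|z_a\|^2$, and $\|B_af\|^2$ is at most $8n$.
\end{prop}
\begin{proof}
We have $(R-n+1)\p_a\eta=1$ and $B_a\eta=1/(n-2)$. Therefore
$$
\zeta_a=v-B_a\one,\qquad\mbox{where}\quad
v=(R-n+1)\p_a\one-1=(R-n+1)\p_af.
$$
This proves integrality.

The coefficient of $y$ in $R\p_a\one$ is the number of letters $b$ of $y$
such that $y-b$ is a subword of a codeword. If $y=x-a$ for a codeword
$x$, this number is $n-1$, so $v(y)=-1$. Suppose $y$ is not of this form
and that two letters $b,c$ are counted. By~\eqref{dist} they come from
the same codeword $x$. Then $\{b,c\}$ is the only pair ordered
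differently by $y$ and $x-a$. So no third letter is counted, and $y$
arises from $x-a$ by swapping adjacent letters. Hence the coefficients of
$v$ lie in $\{-1,0,1\}$ and at most $(n-2)N$ of them equal $1$. They sum
to zero, so $\|v\|^2\le2n$.

For a codeword $x$, the $n-1$ terms of $B_ax$ are distinct, except that
both neighbors of $a$ give $x-a$. Each term becomes a subword of $x$ when
one letter is deleted. So by~\eqref{dist} no word arises from two
codewords, and $\|B_a\one\|^2\le2n$.

It follows that $\|\zeta_a\|^2\le8n$, and
$\|\zeta_a\|_1\le\|\zeta_a\|^2$ by integrality. Finally, $z_a$ and $B_af$
are obtained from $\zeta_a$ and $B_a\one$ by subtracting the mean, which
does not increase the norm.
\end{proof}

\section{Weighted deletions}\label{wd}

Fix a real polynomial $w$ with $\int_0^1w=0$. Implied constants, and the
bound in the phrase ``bounded depth,'' will depend only on $w$. Note that
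\begin{equation}\label{riemann}
\sum_{i=1}^{n-1}w(i/n)=O(1)\qquad\mbox{and}\qquad\sum_{i=1}^{n}w(i/n)=O(1).
\end{equation}
Also fix a letter $d$, and put $S=[n]-d$ and $m=n-1$.

For a word $x$ having $d$ in position $i$, let $w_d(x)=w(i/n)$. For
$a\in S$, let $\phi_a(x)=w(i/n)-w((i-1)/n)$ if $a$ occurs to the left of
$d$, and let $\phi_a(x)=0$ otherwise. Thus $\phi_a=O(1/n)$. We regard
these functions as multiplication operators on words containing $d$.
Multiplication by the position of $d$ is $1+\sum_b\chi_{bd}$, so
Lemma~\ref{depth} shows that $w_d$ and $\phi_a$ preserve boundedness of
depth. For $A\subseteq S$ with $\#A\le3$ we have
\begin{equation}\label{taylor}
\p_Aw_d=w_d\p_A+\p_A\Bigl(\sum_{a\in A}\phi_a+\psi_A\Bigr),
\end{equation}
where $\psi_A$ is a function of size $O(n^{-2})$ which vanishes when
$\#A=1$.

The weighted versions of $\p_d$ and $B_d$ are
$$
\delta=\p_dw_d,\qquad\beta=\sum_{b\in S}\theta_{bd}w_d\p_b.
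$$
We will study the vectors
$$
G=\delta f,\qquad Y=(\beta-2\delta)f,
$$
which lie in $W_S$ and have bounded depth. By~\eqref{taylor},
\begin{equation}\label{eps}
\p_aG=\delta\p_af+\ep_a,\qquad\mbox{where}\quad\ep_a=\p_{ad}\phi_af.
\end{equation}
The vector $\ep_a$ has bounded depth and $|\ep_a|\le O(1/n)\p_{ad}f^+$.
So both $\|\ep_a\|$ and $\|\ep_a\|_1$ are $O(1/n)$.

For $g,h\in W_S$ define
$$
\Phi(g,h)=\|Rg-h\|^2-2q_1(g)-4q_2(g).
$$
In the spirit of Delsarte's method~\cite{del}, we will evaluate this form
using the distance property~\eqref{dist} and then bound it from below
using the design property~\eqref{perf}.

\begin{lem}\label{gram}
We have $\|G\|^2=O(1)$, $\|Y\|^2=O(n)$, and $\Phi(G,Y)=O(1)$.
\end{lem}
\begin{proof}
Replacing $f$ by $\one$ adds constants to $G$ and $Y$.
By~\eqref{riemann}, these are $O(n^{-3})$ and $O(n^{-2})$, respectively.
Since $G$ and $Y$ have bounded depth and $n$ is large, their coefficient
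sums $\p_SG$ and $\p_SY$ vanish. So there are no cross terms with the
constants in any of the three quantities. The vector $1\in W_S$ satisfies
$\|1\|^2=O(n^2)$, $R1=m^2$, and $q_2(1)=O(n^6)$. Thus each quantity
changes by $O(1)$, and we may work with $\one$.

For $x\in C$, every word in $R\delta x$ or $(\beta-2\delta)x$ becomes a
subword of $x$ when one letter is deleted. Also, for $\#A\le2$, the
vector $\p_A\delta x$ is a multiple of a subword of $x$ of length at
least $n-3$. So~\eqref{dist} shows that there are no cross terms between
distinct codewords. Each quantity is therefore an average over $x\in C$
of its value for the single word $x$, computed without the factor $1/N$.

Put $u=x-d$ and $\omega=w_d(x)$, so that $\delta x=\omega u$. By the
description of $Ru$, the part of $\Phi$ not involving its second argument
equals
$$
\omega^2\Bigl[m^2+4(m-1)+(m-1)(m-2)-2m-4\binom m2\Bigr]=\omega^2(m-2).
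$$
Suppose $d$ is not at an end of $x$. In $(\beta-2\delta)x$, the two
neighbors of $d$ cancel the term $-2\omega u$ up to $O(1/n)u$. The other
$m-2$ letters give distinct words with coefficients $\omega+O(1/n)$. All
of these words occur in $Ru$, and all but at most two of them do so with
coefficient $1$. So the value of $\Phi$ for $x$ is
$$
\omega^2(m-2)-2\omega^2(m-2)+\omega^2(m-2)+O(1)=O(1).
$$

If $d$ is at an end of $x$, then the coefficient of $u$ is $O(1)$ and the
same computation gives $O(n)$. But a codeword is determined by the order
of $d$ and any $n-4$ other fixed letters, so at most $2(n-4)!=O(N/n)$
codewords have $d$ at an end. This proves the estimate for $\Phi$. The
other two are immediate from the descriptions of $\delta x$ and
$(\beta-2\delta)x$.
\end{proof}

Next we show that $G$ nearly has depth $2$ and $Y$ nearly has depth $1$.

\begin{lem}\label{near}
We have $q_3(G)=O(n)$ and $q_2(Y)=O(n)$.
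\end{lem}
\begin{proof}
Let $A=\{a,b,c\}\subseteq S$. By~\eqref{perf} and~\eqref{taylor},
$$
\p_AG=\p_{bc}\ep_a+\p_{ac}\ep_b+\p_{ab}\ep_c+\p_d\p_A\psi_Af.
$$
The last vector has $(n-4)!$ coefficients, each $O(1/n)$ because
$\p_d\p_Af^+=2(n-3)$. So its squared norm is $O(n^{-3})$. Two
applications of Lemma~\ref{depth} give
$q_2(\ep_a)=O(n^2)\|\ep_a\|^2=O(1)$. Summing over $A$ proves the first
claim.

For the second, let
$$
\ep'_b=\sum_{a\in S-b}\theta_{ad}\p_b\phi_b\p_af,
$$
a vector of bounded depth. For distinct $b,c\in S$, we separate the terms
of $\beta$ indexed by $b$ and $c$ and use~\eqref{eps} to get
$$
\p_{bc}Y=\sum_{a\in S-b-c}\theta_{ad}\p_{bc}w_d\p_af-\p_c\ep_b-\p_b\ep_c.
$$
Now apply~\eqref{taylor} and $\p_{abc}f=0$. The result is
$\p_{bc}Y=\p_c\ep'_b+\p_b\ep'_c+r_{bc}$, where
$$
r_{bc}=\sum_{a\in S-b-c}\theta_{ad}\p_{bc}\psi_{\{b,c\}}\p_af
-\p_{bd}\phi_b\p_cf-\p_{cd}\phi_c\p_bf-\p_c\ep_b-\p_b\ep_c.
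$$
By~\eqref{perf}, each of the $N$ coefficients of $r_{bc}$ is $O(1/n)$.
Hence $\sum_{b,c}\|r_{bc}\|^2=O(1)$. Furthermore,
$$
|\ep'_b|\le O(1/n)\,\p_bB_df^+
=O(1/n)\Bigl(\p_bB_df+\frac{2(n-1)}{n-2}\Bigr).
$$
The constant on the right has squared norm $O(n)$, while
$\sum_b\|\p_bB_df\|^2=O(n^2)$ by Lemma~\ref{depth} and
Proposition~\ref{integer}. Thus $\sum_b\|\ep'_b\|^2=O(1)$. One more use
of Lemma~\ref{depth} gives $\sum_{b,c}\|\p_c\ep'_b\|^2=O(n)$, which
completes the proof.
\end{proof}

To bound $\Phi$ from below, we work in the span of the words, of all
lengths, whose letters lie in $S$. On this space define
$$
D=\sum_a\p_a,\qquad J=\sum_{a\ne b}\theta_{ba},\qquad
\Theta=\sum_{a\ne b}\theta_{ba}\p_b,\qquad H=R+J,
$$
with all indices in $S$. Note that $H$ is self-adjoint. On words of
length $l$ we have
$$
DR=RD+lD+\Theta,\qquad DJ=JD+(m-l)D-\Theta.
$$
The first equation follows from~\eqref{comm}. For the second, the only
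nonzero terms of $DJ$ and $JD$ which do not cancel are the
$\p_b\theta_{ba}$, with sum $(m-l)D$, and the $\theta_{ba}\p_b$, with sum
$\Theta$. Adding the two equations gives
\begin{equation}\label{DH}
DH=(H+m)D.
\end{equation}
On $W_S$ itself, $J=0$ and $H=R$. For $g,h\in W_S$ put
$$
Z(g,h)=(R-J-m+2)Dg+Dh.
$$

\begin{lem}\label{identity}
If $g,h\in W_S$ satisfy $Rg=\la g$ and $Rh=\la h$, then
$$
\|Z(g,h)\|^2=(\la-2)\Phi(g,h)+2\|h\|^2+8q_2(g,h)+12q_3(g).
$$
\end{lem}
\begin{proof}
Let $T=\sum\ip{\p_{ab}g}{\theta_{cb}\p_{ac}g}$, summed over distinct
$a,b,c\in S$. Applying~\eqref{Rsq} to each $\p_ag$ and summing gives
$$
\|RDg\|^2=2(m-1)q_2(g)+6q_3(g)+T.
$$
The component of $JDg$ in $W_{S-a}$ is $\sum_{c\ne a}\theta_{ca}\p_cg$.
Therefore
$$
\ip{RDg}{JDg}=\sum_{a\ne b}\ \sum_{c\ne a}\ip{\p_{ab}g}{\p_b\theta_{ca}\p_cg}
=2q_2(g)+T.
$$
Here the terms with $c=b$ give $2q_2(g)$, and the others give $T$ once
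the names $a$ and $b$ are interchanged. By~\eqref{DH} we have
$(R+J)Dg=(\la-m)Dg$, so the left sides of the last two displays add up to
$2(\la-m)q_2(g)$. Eliminating $T$ yields
$$
\|RDg\|^2=(\la-2)q_2(g)+3q_3(g).
$$
The same eigenvalue equation shows that $Z(g,h)=2RDg+Dk$, where
$k=h-(\la-2)g$. Hence
\begin{align*}
\|Z(g,h)\|^2&=4\|RDg\|^2+8q_2(g,k)+\la\|k\|^2\\
&=\la\|k\|^2-4(\la-2)q_2(g)+8q_2(g,h)+12q_3(g).
\end{align*}
Expanding both sides verifies that
$$
\la\|k\|^2=(\la-2)\bigl(\|\la g-h\|^2-2\la\|g\|^2\bigr)+2\|h\|^2,
$$
and the lemma follows.
\end{proof}

The three lemmas combine to give the main estimate.

\begin{prop}\label{small}
The vector $Z=Z(G,Y)$ satisfies $\|Z\|^2=O(n^{5/3})$.
\end{prop}
\begin{proof}
The operator $R$ is self-adjoint and positive semidefinite on $W_S$. Let
$G_\la,Y_\la$ be the components of $G,Y$ in its $\la$-eigenspace, and put
$\Phi_\la=\Phi(G_\la,Y_\la)$ and $Z^\la=Z(G_\la,Y_\la)$.

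By~\eqref{DH}, $D^j$ maps this eigenspace into the $(\la-jm)$-eigenspace
of $H$, so images for distinct $\la$ are orthogonal. On $W_S$ we have
$q_j(g,h)=\ip{D^jg}{D^jh}/j!^2$. It follows that the $q_j$ and $\Phi$
split as sums over $\la$. Since depth at most $r$ means $q_{r+1}=0$, it
also follows that $G_\la$ and $Y_\la$ have bounded depth. So, by
Lemma~\ref{depth}, only eigenvalues $\la=O(n)$ occur.

On words of length $m-1$, the operator $J$ substitutes the missing letter
into each position in turn. It therefore commutes with every
rearrangement of positions, and so with $R$. Thus $Z^\la$ lies in the
$(\la-m)$-eigenspace of $H$, and $\|Z\|^2=\sum_\la\|Z^\la\|^2$. Also,
equation~\eqref{Rsq} gives $2q_2(G_\la)\le\la^2\|G_\la\|^2$, whence
$$
|q_2(G_\la,Y_\la)|\le\la\|G_\la\|\sqrt{q_2(Y_\la)}.
$$
By Lemmas~\ref{gram} and~\ref{near} and the Cauchy--Schwarz inequality,
we have $\sum_\la\|G_\la\|\sqrt{q_2(Y_\la)}=O(\sqrt n)$.

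Put $\kappa=n^{1/3}\ge4$. For $\la\le\kappa$,
$$
-4\kappa^2\|G_\la\|^2\le\Phi_\la\le2\kappa^2\|G_\la\|^2+2\|Y_\la\|^2.
$$
So Lemmas~\ref{gram}, \ref{near}, and~\ref{identity} give
$\sum_{\la\le\kappa}\|Z^\la\|^2=O(\kappa^3+\kappa n)=O(n^{4/3})$. The
lower bound on $\Phi_\la$, together with $\Phi(G,Y)=O(1)$, also shows
that $\sum_{\la>\kappa}\Phi_\la\le O(\kappa^2)$.

For $\la>\kappa$, we divide the identity of Lemma~\ref{identity} by
$\la-2\ge\la/2$ and obtain
$$
\frac{\|Z^\la\|^2}{\la}\le\Phi_\la+\frac{4\|Y_\la\|^2+24q_3(G_\la)}{\kappa}
+16\|G_\la\|\sqrt{q_2(Y_\la)}.
$$
The right sides sum to at most $O(\kappa^2+n/\kappa+\sqrt n)=O(n^{2/3})$.
Since $\la=O(n)$, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

We first transfer Proposition~\ref{small} to the vectors $z_a$. For
comparison, Proposition~\ref{integer} alone would give $O(n^2)$ in the
next lemma.

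\begin{lem}\label{transfer}
For every letter $d$ we have
$$
\sum_{a\ne d}\|\p_dw_dz_a\|_1=O(n^{11/6}).
$$
\end{lem}
\begin{proof}
Keep the notation of the previous section. For any vectors
$h_a\in W_{S-a}$, indexed by $a\in S$, the Cauchy--Schwarz inequality
gives
\begin{equation}\label{cs}
\sum_a\|h_a\|_1\le n\Bigl(\sum_a\|h_a\|^2\Bigr)^{1/2}.
\end{equation}
Write $h_a\approx h'_a$ if $\sum_a\|h_a-h'_a\|_1=O(n^{3/2})$. Then
$h_a\approx0$ whenever $\|h_a\|_1=O(1)$ or $\sum_a\|h_a\|^2=O(n)$. The
component of $Z$ in $W_{S-a}$ is
$$
Z_a=(R-n+3)\p_aG-\sum_{b\in S-a}\theta_{ba}\p_bG+\p_aY.
$$
By~\eqref{cs} and Proposition~\ref{small},
$\sum_a\|Z_a\|_1=O(n^{11/6})$. So it suffices to show that
$Z_a\approx\delta z_a$.

Substitute~\eqref{eps} into the first two terms. We may drop the
resulting $\ep$'s, because $\|\ep_b\|_1=O(1/n)$ and, by
Lemma~\ref{depth}, $\|R\ep_a\|=O(1)$. The operator $\delta$ commutes with
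$\theta_{ba}$ for $a,b\in S$. Also $\delta\p_af$ and
$\delta\theta_{da}\p_df$ have $\|\cdot\|_1$-norm $O(1)$.

In $\p_aY$, the term $-2\p_aG$ and the term of $\p_a\beta f$ with $b=a$
have $\|\cdot\|_1$-norm $O(1)$ as well. In each of the other terms,
moving $\p_a$ past $w_d$ costs $O(1/n)$ by~\eqref{taylor}. Hence
$\p_aY\approx\beta\p_af$, and altogether
\begin{equation}\label{Za}
Z_a\approx(R-n+1)\delta\p_af-\delta B_af+\beta\p_af.
\end{equation}

We next move $R$ past $\delta$. For $b\in S$ we have
$w_d\sigma_b=\sigma_bw_d+\phi_b\sigma_b$ and
$w_d\p_b=\p_bw_d-\p_b\phi_b$. Combined with~\eqref{comm}, these show
that, on words containing $d$,
$$
\delta R=R\delta+\beta+\delta\sigma_d\p_d+E,\qquad
E=\sum_{b\in S}\bigl(\p_d\phi_b\sigma_b\p_b-\sigma_b\p_{bd}\phi_b\bigr).
$$
By~\eqref{riemann}, $\delta\sigma_d\p_d\p_af$ is a bounded multiple of
$\p_{ad}f$. So~\eqref{Za} becomes
$$
Z_a\approx\delta z_a-E\p_af.
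$$

We claim that $\|E\p_af-\p_aEf\|_1=O(1)$. The summand of $E$ with $b=a$
contributes $O(1)$, since $\phi_a=O(1/n)$ offsets the factor $n$ from
$\sigma_a$. Each summand with $b\ne a$ contributes $O(1/n)$. Indeed,
moving $\p_a$ past $\sigma_b$ leaves a term with $\theta_{ba}$ in place
of $\sigma_b$. Moving it past $\phi_b$ leaves a term with
$\phi_b(x)-\phi_b(x-a)=O(n^{-2})$ in place of $\phi_b(x)$. This proves
the claim.

Finally, $\p_d\sigma_bu\le2\sigma_b\p_du$ for every word $u$ and every
$b\in S$. Thus
$$
|Ef|\le O(1/n)\,R\p_df^+=O(1/n)\Bigl(R\p_df+\frac{2(n-1)}{n-2}\Bigr).
$$
Both vectors in the parentheses have norm $O(n)$, the first by
Lemma~\ref{depth}. So $\|Ef\|=O(1)$. Since $Ef$ has bounded depth, the
same lemma gives $\sum_a\|\p_aEf\|^2=O(n)$. Therefore
$E\p_af\approx\p_aEf\approx0$, as required.
\end{proof}

We can now bring in integrality. The following statement, together with
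Levenshtein's construction and the reduction at the start of Section~2,
gives Theorem~\ref{main}.

\begin{thm}\label{three}
If $n$ is sufficiently large, then $S_n$ has no $(n-3)$-perfect subset.
\end{thm}
\begin{proof}
Suppose that such a subset $C$ exists for arbitrarily large $n$. Choose
distinct letters $a,d$ and a permutation $y$ of the other $n-2$ letters,
all uniformly at random. Let $y_1,\ldots,y_{n-1}$ be the block obtained
by inserting $d$ into $y$, where $y_i$ has $d$ in position $i$. Let $\mu$
be the signed measure on $[0,1]$ which has the integer mass
$\zeta_a(y_i)$ at the point $i/n$. Write $\mu(w)=\int w\,d\mu$, and write
$|\mu|$ for the sum of the absolute values of the masses. We record three
facts about $\mu$.

First, Proposition~\ref{integer} gives $\mathbb{E}|\mu|\le8n/(n-2)$.

Second, the total mass is
$$
\mu(1)=(\p_dz_a)(y)-\frac{n-1}{n-2}.
$$
The first term has mean zero. By Lemma~\ref{depth} and
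Proposition~\ref{integer}, its mean square is
$\eta\sum_{a\ne d}\|\p_dz_a\|^2=O(1)$. So there is an absolute constant
$c>0$ such that
$$
\mathbb{P}\bigl(\mu(1)\ne0\bigr)\ge
\frac{(\mathbb{E}\,\mu(1))^2}{\mathbb{E}\bigl(\mu(1)^2\bigr)}\ge2c.
$$

Third, let $w$ be a fixed polynomial with $\int_0^1w=0$.
By~\eqref{riemann} we have $\mu(w)=(\p_dw_dz_a)(y)+O(1/n)$. So
Lemma~\ref{transfer} gives
\begin{equation}\label{flat}
\mathbb{E}|\mu(w)|=O(n^{-1/6}).
\end{equation}

By the first two facts and Markov's inequality, there is an integer $M$,
independent of $n$, such that $|\mu|\le M$ and $\mu(1)\ne0$ with
probability at least $c$. On this event $\mu$ belongs to the set
$\mathcal M$ of measures with nonzero total mass which are sums of at
most $M$ point masses $\pm1$ in $[0,1]$. Put $w_j(s)=s^j-1/(j+1)$ and
$$
F(\rho)=\sum_{j=1}^{2M}|\rho(w_j)|.
$$
We claim that $F$ is positive on $\mathcal M$. Given $\rho\in\mathcal M$,
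let $P(s)=\prod_i(s-s_i)^2$, where $s_i$ runs over the support of $\rho$.
Then $P-\int_0^1P$ is a linear combination of $w_1,\ldots,w_{2M}$, and
$$
\rho\Bigl(P-\int_0^1P\Bigr)=-\rho(1)\int_0^1P\ne0.
$$
This proves the claim. There are finitely many choices for the number and
signs of the point masses, and for each choice $F$ is a continuous
function of their locations. By compactness, $F\ge c'$ on $\mathcal M$
for some $c'>0$ depending only on $M$. Hence $\mathbb{E}F(\mu)\ge cc'$.
But $\mathbb{E}F(\mu)$ tends to zero by~\eqref{flat}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose $S_n$ has a $t$-perfect subset, where $t=n-k\ge3$ and $k\ge3$.
Theorem~\ref{main} bounds $t$, and then~\eqref{cchz} bounds $n$.

For the second formulation, put $t=n-d+1$. A subset of $S_n$ has all Ulam
distances at least $d$ exactly when no word of length $t$ is a subword of
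two of its elements. Its elements then induce distinct orders on every
set of $t$ letters. So it has $t!$ elements if and only if it is
$t$-perfect.
\end{proof}

\section{The case $n=t+2$}

Theorem~\ref{main} leaves only two possible values for $\nu(t)$ when $t$
is large. Levenshtein's conjecture predicts the smaller one, that is, the
absence of long perfect codes correcting two deletions. Our argument does
not reach this case. Lemma~\ref{gram} depends on~\eqref{dist}, whereas a
word of length $n-3$ is a subword of $n-2$ elements of an $(n-2)$-perfect
set. The cross terms between codewords then no longer vanish, and we do
not know how to control them. The code of length $6$ found by Mathon and
Tran van Trung shows that any proof for this case must allow for an
exception.

\end{document}
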